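\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{conj}[subsection]{Conjecture}
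\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}
\begin{document}

\title{A short proof of the Manin conjecture at semistable primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\v{C}esnavi\v{c}ius proved that the Manin constant of a new elliptic optimal quotient of a modular Jacobian of level $n$ is a unit at each prime $p$ with $p^2\nmid n$, and that the quotient map is smooth on N\'eron models at such $p$. We give a short proof of this theorem. If $p$ divided the Manin constant of $\pi\colon J_0(n)\onto E$, then $\pi^\vee\circ\pi$ would kill the $p$-torsion of $J_0(n)$, which optimality forbids. A computation with $q$-expansions in characteristic $0$ replaces the multiplicity one theorem in characteristic $p$ on which the original proof rests.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

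Let $E$ be an elliptic curve over $\bQ$ of conductor $n$, with normalized newform $f$ and N\'eron differential $\omega_E$. Modularity provides a surjection $\pi\colon J_0(n)\onto E$, and
\[
\pi^*(\omega_E)=c_\pi\cdot f
\]
for a nonzero rational number $c_\pi$, the \emph{Manin constant} of $\pi$.

\begin{conj}[Manin, {\cite[10.3]{Man71}}]\label{manin}
If $\Ker\pi$ is connected, then $c_\pi=\pm1$.
\end{conj}

The purpose of this note is to give a simpler proof of the following theorem of \v{C}esnavi\v{c}ius \cite[Thm.~1.2]{Ces18}. The terminology is recalled in \S\ref{conv}.

\begin{thm}[Theorem \ref{general}]\label{main}
Let $n\ge1$, let $H$ be a group with $\Gamma_1(n)\subset H\subset\Gamma_0(n)$, and let $\pi\colon J_H\onto E$ be a new elliptic optimal quotient. At every prime $p$ with $p^2\nmid n$ we have
\[
\ord_p(c_\pi)=0,
\]
and the extension of $\pi$ to N\'eron models over $\bZ_p$ is smooth. Hence Conjecture~\ref{manin} is true for squarefree~$n$.
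\end{thm}

The essential case is $H=\Gamma_0(n)$, where we study the endomorphism $t=\pi^\vee\circ\pi$ of $J_0(n)$. Since $t$ factors through $E$, it pulls the N\'eron lattice of differentials on $J_0(n)$ back into $\bZ\cdot c_\pi f$. We show that, locally at $p$, it does the same to all cusp forms with integral $q$-expansion. If $p\nmid n$, the two lattices agree. If $p\mid n$, a power of $U_p$ carries the larger one into the smaller (Proposition~\ref{key}), and this suffices because $U_pf=\pm f$. Now the integral cusp forms are dual to the Hecke algebra, so $p\mid c_\pi$ would make $t$ divisible by $p$. But optimality gives $t(J_0(n)[p])\simeq E[p]$.

For $\Gamma_0(n)$, the equality $\ord_p(c_\pi)=0$ was first proved for odd $p$ by Mazur \cite[Cor.~4.1]{Maz78} and for $p\nmid n$ by Abbes--Ullmo \cite[Thm.~A]{AU96}. Further cases with $p=2$ are in \cite[Thm.~2.7]{ARS06} and in \cite{Ces16}, which also treats $\Gamma_1(n)$. A recent preprint of Chi--Liu--Nie \cite{CLN26} proves Conjecture~\ref{manin} in full by means of the unbounded denominators theorem \cite{CDT25}. It takes the $\Gamma_0(n)$ case of Theorem~\ref{main} as an input, in order to restrict attention to primes of additive reduction (see \cite[\S2.1]{CLN26}). We use none of these results.

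\subsection{Comparison with the original proof}
The proof in \cite[\S2]{Ces18} starts from multiplicity one for differentials on $X_0(n)_{\bF_p}$. This is imported from \cite[\S5.2]{ARS12}, and for $p\mid n$ it depends on a congruence relation for $U_p$ on the singular fiber and on arguments of Mazur and Wiles. From it one deduces that the Lie algebra of the N\'eron model is free over a completed Hecke algebra. One then compares the modular degree with the congruence modules of the Lie algebra, of the Hecke algebra, and of \'etale cohomology.

All of these steps are absent here. The only facts about integral models that we need are the classical ones in \S\ref{models}, which the original proof uses as well. The remaining inputs are basic properties of Hecke operators and newforms in characteristic $0$.

\subsection{Sources of the ideas}
For $p\nmid n$ our argument is a compressed form of that of \cite{AU96}. In particular, playing Hecke duality against optimality is the mechanism behind Ribet's theorem that the modular degree divides the congruence number (see \cite{Zag85} and \cite[Thm.~2.1]{ARS12}); we apply it directly to $t$, so that neither number appears. For $p\mid n$, the discrepancy between the two lattices was studied in \cite[\S2]{Edi06} and was identified as the obstacle in \cite{Ces16}, where it is attacked with oldforms. That the invertibility of $U_p$ at $f$ is what overcomes the obstacle is visible in \cite[Prop.~2.2]{Ces18}, through \cite[Lem.~5.20]{ARS12} and \cite[Lem.~2.2]{Wil95}. Proposition~\ref{key} is an elementary substitute for those lemmas. It comes from an identity of Atkin and Lehner, used in the manner of Serre's $p$-adic estimates for traces \cite[\S3]{Ser73}. (The identity also occurs in \cite{Ces18}, in a part of Prop.~2.2 that is not needed for the main theorem.) Lemma~\ref{lattices} is standard, compare \cite[\S2(e)]{Maz78}, \cite[Thm.~1.6]{Ste89}, and \cite[Prop.~2]{Edi91}. The passage from $\Gamma_0(n)$ to $H$ follows \cite[2.12--2.13]{Ces18}.

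\subsection{Notation and conventions}\label{conv}
The groups $\Gamma_1(n)\subset\Gamma_0(n)\subset\GL_2(\widehat{\bZ})$ consist of the matrices congruent modulo $n$ to $\mat1*0*$ and to $\mat**0*$, respectively. For $H$ between them, $X_H$ is the quotient of the $\bQ$-curve $X_1(n)$ by the corresponding group of diamond operators, and $J_H$ is its Jacobian. We let $X_1(n)$ classify embeddings of $\mu_n$, so that the cusp $\infty$ is rational. We identify a differential on $J_H$ with its Abel--Jacobi pullback to $X_H$, and with the cusp form $g=\sum_{m\ge1}a_m(g)q^m$ for which this pullback is $g\,\frac{dq}{q}$.

A quotient $\pi\colon J_H\onto E$ onto an elliptic curve is \emph{optimal} if its kernel is connected, and \emph{new} if it is attached to a newform $f$ of level $n$, normalized by $a_1(f)=1$. Such an $f$ has rational coefficients and trivial character, so it is a newform for $\Gamma_0(n)$, and $c_\pi$ is again defined by $\pi^*(\omega_E)=c_\pi f$. One may instead let $X_1(n)$ classify points of order $n$. The two resulting models of $X_H$ are isomorphic over $\bQ$ by a map that covers the Fricke involution of $X_0(n)$. This map changes $f$ at most by a sign, so Theorem~\ref{main} does not depend on the choice.

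Homomorphisms of abelian varieties are over $\bQ$, and we identify Jacobians with their duals. Given a prime $p$, we put $R=\bZ_{(p)}$. For an abelian variety $A$, we write $L(A)\subset H^0(A,\Omega^1)$ for the $R$-lattice of invariant differentials on its N\'eron model over $R$. Thus $L(E)=R\,\omega_E$, and the N\'eron property gives
\begin{equation}\label{functorial}
u^*(L(B))\subset L(A)\qquad\text{for every homomorphism}\qquad u\colon A\to B.
\end{equation}

\section{The Manin constant at a semistable prime}

We fix $n$ and a prime $p$ with $p^2\nmid n$, and we write $J=J_0(n)$. Proposition~\ref{key} and Lemma~\ref{lattices} compare $L(J)$ with the lattice of integral $q$-expansions, and Lemma~\ref{duality} uses the latter to detect divisibility of endomorphisms. Theorems~\ref{gamma0} and~\ref{general} then follow quickly.

\subsection{Cusp forms}\label{forms}
The space $V=H^0(J,\Omega^1)$ consists of the weight $2$ cusp forms for $\Gamma_0(n)$ with rational coefficients, and
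\[
S=\{g\in V : a_m(g)\in R\text{ for all }m\}
\]
is an $R$-lattice in it \cite[Thm.~3.52]{Shi71}. The Hecke correspondences define commuting endomorphisms $T_m$ of $J$ whose pullbacks $T_m^*$ are the classical Hecke operators on $V$, so that
\begin{equation}\label{a1}
a_1(T_m^*g)=a_m(g)\qquad\text{for all } m\ge1.
\end{equation}

Suppose that $p\mid n$. Then $U_p=T_p^*$ is given by $a_m(U_pg)=a_{pm}(g)$, so it preserves $S$. The Atkin--Lehner involution $w$ of $X_0(n)$ at $p$ is defined over $\bQ$, and we let it act on $V$ by pullback. It is induced by $z\mapsto\gamma(pz)$, where $\gamma=\mat{1}{a}{n/p}{pb}$ is an integral matrix of determinant $1$. Forms of level $n/p$ are invariant under $\gamma$, so
\begin{equation}\label{w-old}
wh=p\cdot h(q^p)\qquad\text{if $h\in V$ has level $n/p$.}
\end{equation}
We use two facts from \cite[Lem.~7 and Thm.~3]{AL70}:
\begin{itemize}
\item for every $g\in V$, the form $U_pg+wg$ has level $n/p$ (it is the trace of $wg$, as one sees from the coset representatives $1$ and $\gamma\mat1j01$ with $0\le j<p$);
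\item every newform $f\in V$ of level $n$ satisfies $U_pf=\pm f$.
\end{itemize}

Each application of $U_p$ removes one factor of $p$ from the denominator of $wg$:

\begin{prop}\label{key}
Suppose that $p\mid n$. If $g\in S$ and $wg\in p^{-k}S$ with $k\ge0$, then $U_p^kg\in S\cap wS$.
\end{prop}

\begin{proof}
The case $k=0$ is clear, so let $k\ge1$. The form $h=U_pg+wg$ has level $n/p$ and lies in $p^{-k}S$. Applying $w$ and using \eqref{w-old}, we find
\[
w(U_pg)=wh-g=p\cdot h(q^p)-g\ \in\ p^{-(k-1)}S.
\]
Since $U_pg\in S$, we conclude by induction on $k$.
\end{proof}

\subsection{Integral models}\label{models}
We need the following standard facts.
\begin{enumerate}[label=(\roman*)]
\item\label{M-mu} The curve $X_1(n)$ has a smooth, possibly nonproper, model over $R$ in which $\infty$ extends to a section with formal parameter $q$. This is the moduli space of generalized elliptic curves with an embedding of $\mu_n$, and the section is given by the Tate curve (see \cite[proof of Lem.~6.1.6]{CES03}).

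\item\label{M-DR} The curve $X_0(n)$ has a proper, normal, semistable model $\cX$ over $R$ in which $\infty$ extends to a section of the smooth locus with formal parameter $q$. If $p\nmid n$, then $\cX_{\bF_p}$ is irreducible. If $p\mid n$, then $\cX_{\bF_p}$ has two irreducible components, and $w$ extends to an automorphism of $\cX$ that exchanges them (see \cite[VI.6.7, VI.6.9, VII.2]{DR73}).

\item\label{M-Pic} Inside $V$ we have $L(J)=H^0(\cX,\Omega)$, where $\Omega$ is the relative dualizing line bundle. Indeed, by semistability $\Pic^0_{\cX/R}$ is the identity component of the N\'eron model of $J$, and its Lie algebra $H^1(\cX,\cO)$ is dual to $H^0(\cX,\Omega)$ (see \cite[9.7/2, 8.4/1]{BLR90} and \cite[Cor.~5.1.3, Thm.~B.4.1]{Con00}).
\end{enumerate}

\begin{lemma}\label{lattices}\hfill
\begin{enumerate}[label={\upshape(\alph*)}]
\item\label{L-a} For $\Gamma_1(n)\subset H\subset\Gamma_0(n)$, every element of $L(J_H)$ has its $q$-expansion in $R[[q]]$.
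\item\label{L-b} If $p\nmid n$, then $L(J)=S$. If $p\mid n$, then $L(J)=S\cap wS$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The composite $X_1(n)\to X_H\to J_H$ extends to a map from the smooth model in \ref{M-mu} to the N\'eron model of $J_H$. So the elements of $L(J_H)$ pull back to regular differentials on that model, and these expand along $\infty$ into $R[[q]]\,dq$.

(b) Let $C$ be the component of $\cX_{\bF_p}$ that meets $\infty$. View a nonzero $g\in V$ as a rational section of $\Omega$, and let $r$ be its order along $C$. Since $\cX_{\bF_p}$ is reduced, $p^{-r}g$ is regular near the section $\infty$ and does not vanish identically on $C$. Its $q$-expansion is therefore integral and nonzero modulo $p$. Thus $g\in S$ if and only if $g$ has no pole along $C$. When $p\mid n$, it follows that $wg\in S$ if and only if $g$ has no pole along the other component $w(C)$. As $\cX$ is normal, the claim now follows from \ref{M-Pic}.
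\end{proof}

The next lemma is a form of the duality between cusp forms and Hecke operators (compare \cite[Thm.~2.2]{Rib83}).

\begin{lemma}\label{duality}
If $t\in\End(J)$ commutes with every $T_m$ and $t^*(S)\subset pS$, then $t$ kills $J[p]$.
\end{lemma}

\begin{proof}
No nonzero element of $S/pS$ is killed by all the functionals $a_m$, so by Nakayama's lemma they generate $\Hom_R(S,R)$. Express the functional $g\mapsto a_1(t^*g)/p$ in terms of them and clear denominators. By \eqref{a1}, we obtain an integer $s$ prime to $p$ and a $\bZ$-linear combination $T$ of the $T_m$ such that $u=st-pT$ satisfies $a_1(u^*g)=0$ for all $g\in V$. Since $u$ commutes with the $T_m$, we get
\[
a_m(u^*g)=a_1(u^*T_m^*g)=0\qquad\text{for all $m\ge 1$ and $g\in V$.}
\]
Hence $u^*=0$, and so $u=0$ because the characteristic is $0$. Thus $st=pT$ kills $J[p]$, and so does~$t$.
\end{proof}

\subsection{The endomorphism attached to an optimal quotient}\label{endo}
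For a new elliptic optimal quotient $\pi\colon J\onto E$, with kernel the abelian variety $K$, we set
\[
t=\pi^\vee\circ\pi\in\End(J).
\]
This endomorphism has two properties.
\begin{enumerate}[label=(\arabic*)]
\item\label{central} \emph{It commutes with every $T_m$.} By multiplicity one for newforms, $E$ occurs only once in $J$ up to isogeny. So every endomorphism of $J$ preserves $K$ and $\pi^\vee(E)$. These two subvarieties generate $J$, and $t$ acts on them by the integers $0$ and $\pi\circ\pi^\vee$.

\item\label{primitive} \emph{It does not kill $J[p]$.} Indeed, $\pi$ maps $J[p]$ onto $E[p]$ because $K(\overline{\bQ})$ is divisible, and $\pi^\vee$ is injective because it is dual to a surjection with connected kernel.
\end{enumerate}

\begin{thm}\label{gamma0}
Every new elliptic optimal quotient $\pi\colon J_0(n)\onto E$ satisfies $\ord_p(c_\pi)=0$.
\end{thm}

\begin{proof}
Let $f$ be the newform of $\pi$. By \eqref{functorial} and Lemma~\ref{lattices}, we have $c_\pi f\in L(J)\subset S$, so $c_\pi\in R$. Applying \eqref{functorial} to $\pi^\vee$, we get
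\[
t^*(L(J))\subset\pi^*(L(E))=R\cdot c_\pi f.
\]
We claim that even $t^*(S)\subset R\cdot c_\pi f$. If $p\nmid n$, this holds because $S=L(J)$. If $p\mid n$ and $g\in S$, then $U_p^kg\in L(J)$ for some $k$, by Proposition~\ref{key} and Lemma~\ref{lattices}~\ref{L-b}. Since $t^*g$ is a multiple of $f$ and $U_pf=\pm f$, property~\ref{central} gives
\[
t^*g=\pm\,U_p^k(t^*g)=\pm\,t^*(U_p^kg)\in R\cdot c_\pi f,
\]
as claimed. The newform $f$ lies in $S$, so $c_\pi\in pR$ would imply $t^*(S)\subset pS$. By Lemma~\ref{duality}, $t$ would then kill $J[p]$, contrary to property~\ref{primitive}.
\end{proof}

It remains to pass to the intermediate curves and to prove smoothness.

\begin{thm}\label{general}
Let $\Gamma_1(n)\subset H\subset\Gamma_0(n)$, and let $\pi\colon J_H\onto E$ be a new elliptic optimal quotient. Then $\ord_p(c_\pi)=0$, and the extension of $\pi$ to N\'eron models over $\bZ_p$ is smooth.
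\end{thm}

\begin{proof}
Let $f$ be the newform of $\pi$, and let $\pi_0\colon J\onto E_0$ be the optimal quotient attached to $f$. Let $\alpha\colon J_H\to J$ be the pushforward along $X_H\to X_0(n)$, so that $\alpha^*$ preserves $q$-expansions. Both $\pi_0\circ\alpha$ and $\pi$ pull the differentials of their targets back onto the line $\bQ f$. Hence $\pi_0\circ\alpha$ has zero derivative on the abelian variety $\Ker\pi$, so it vanishes there, and
\[
\pi_0\circ\alpha=e\circ\pi\qquad\text{for some}\qquad e\colon E\to E_0.
\]
Theorem~\ref{gamma0}, the inclusion \eqref{functorial}, and Lemma~\ref{lattices}~\ref{L-a} now give
\[
R\cdot f=\alpha^*\pi_0^*(L(E_0))=\pi^*e^*(L(E_0))\subset\pi^*(L(E))=R\cdot c_\pi f\subset L(J_H)\subset R[[q]].
\]
As $a_1(f)=1$, this forces $c_\pi\in R^\times$.

It follows that the functional $a_1\colon L(J_H)\to R$ takes a unit value on $\pi^*(\omega_E)$, so $\pi^*\colon L(E)\to L(J_H)$ is a split injection. Let $\cE$ and $\cJ_H$ be the N\'eron models over $R$. Their sheaves of differentials are $L(E)\otimes_R\cO_\cE$ and $L(J_H)\otimes_R\cO_{\cJ_H}$, so $\pi^*\Omega^1_{\cE/R}\to\Omega^1_{\cJ_H/R}$ is a split injection too. By the differential criterion \cite[2.2/8]{BLR90}, the map $\cJ_H\to\cE$ is smooth. Finally, N\'eron models commute with the base change $R\to\bZ_p$, see \cite[7.2/2]{BLR90}.
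\end{proof}

\begin{rem}
The freeness statement that drives the original proof is a by-product of the above. The proof of Lemma~\ref{duality} shows that $\Hom_R(S,R)$ is free on the generator $a_1$ over the Hecke algebra with coefficients in $R$. When $p\mid n$, Proposition~\ref{key} and Lemma~\ref{lattices} show that $U_p$ is nilpotent on $S/L(J)$. So the Lie algebra $\Hom_R(L(J),R)$ of the N\'eron model is free of rank $1$ at every maximal ideal that does not contain $U_p$. This recovers \cite[Prop.~2.2~(ii)]{Ces18}.
\end{rem}

\end{document}
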